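\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,natbib}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\REV}{\mathsf{REV}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\conv}{conv}

\title{Hedging-Proof Ambiguous Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who faces an ambiguity-averse agent can gain by committing to a set of mechanisms without saying which one applies. The standard objection is that the agent can hedge by randomizing. In the basic models of ambiguous contracts and ambiguous persuasion, hedging is known to erase the entire gain. We show that the picture reverses when the agent has private information. In \emph{every} finite screening problem with non-negative payoffs for the principal, with or without transfers, a hedging-proof ambiguous mechanism earns at least $1/6$ of what she would earn if she knew the agent's type. Classic mechanisms can guarantee only $1/N$ with $N$ types, and the constant cannot be raised above $1/3$. The theorem applies to Bayesian contract design and to persuasion of a privately informed receiver. It rests on a separability property, which also yields an optimal mechanism in polynomial time. We then determine how much ambiguity is needed. With $k$ mechanisms, the guarantee is $\Theta(k/N)$ in general. In auctions, with any number of buyers and arbitrary correlated valuations, it is exactly $(1-1/k)^k$ of the optimal welfare: two mechanisms extract $1/4$, and no number of mechanisms guarantees more than $1/e$.
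\end{abstract}

\section{Introduction}

Ambiguity can be a design tool. \citet{DKM17} show that a seller earns more from a max-min buyer by posting several mechanisms and concealing which one is in force. \citet{DFPS24} establish large gains of this kind in contract design. \citet{DFR25} study contracts that contain at most $k$ payment functions. They prove a separability theorem and bound the loss from succinctness, and they ask whether separability also arises in mechanism design and in Bayesian persuasion.

This program faces an objection that goes back to \citet{Raiffa61}: an agent who tosses a coin can turn ambiguity into risk. \citet{DFPS24} prove that ambiguous contracts have no advantage over classic ones if the agent can mix over actions. \citet{Cheng20} proves the analogous statement for persuasion of a receiver who follows an optimal mixed plan. These results suggest that the power of ambiguity depends on denying the agent a coin.

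\paragraph{Hedging-Proof Ambiguous Mechanisms.}
We grant the objection in full. Our agent may randomize freely, and he evaluates a mixed strategy as if the worst-case mechanism were fixed before his coin is tossed. We call an ambiguous mechanism \emph{hedging-proof} if such an agent still reports truthfully. We also keep the usual \emph{consistency} requirement, so the principal must be indifferent among the mechanisms she posts.

Both no-gain theorems above come from the minimax theorem, which produces a single classic design that reproduces the agent's behavior. If the agent has a private type, it produces one design for each type, and these may differ. This leads to three questions. What do optimal hedging-proof mechanisms look like? How much of the cost of private information can they recover? How many mechanisms does this take?

\subsection{Our Results}

In a screening problem, the agent has one of $N$ types and the principal selects a lottery over alternatives, which may be prices, contracts or experiments. The agent's utilities are arbitrary. The principal's utilities are non-negative and otherwise arbitrary. Our benchmark $\FI$ is her optimal utility under full information about the type.

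\paragraph{Characterization and Separability.}
We first show that, once each type has been promised a utility level, the design problem splits into independent problems, one for each \emph{pair} of types (Theorem~\ref{thm:sep}). An optimal mechanism has at most $N$ components and can be found by linear programming. This gives a separability theorem of the kind sought by \citet{DFR25}, with types in the role of actions.

\paragraph{A Universal Guarantee.}
Our main result is that ambiguity removes the cost of private information up to a constant factor, even against an agent who hedges.

\medskip\noindent\textbf{Theorem} (Theorem~\ref{thm:main}).
Every screening problem has a consistent, hedging-proof ambiguous mechanism that gives the principal at least $\FI/6$. It can be computed in polynomial time.
\medskip

The theorem needs no transfers, no single-crossing condition and no assumption on the prior. The best guarantee of classic mechanisms is $\FI/N$. We do not determine the optimal constant, but we show that it is at most $1/3$ (Proposition~\ref{prop:third}).

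In Bayesian contract design with $n$ actions, the theorem yields a $\frac{1}{6(n-1)}$ fraction of the first-best welfare for any number of types. Up to the factor $6$, this is the best guarantee even for a known type. In persuasion, the sender obtains $1/6$ of what she would get by tailoring her experiment to each receiver.

\paragraph{Ambiguous Mechanisms of Different Sizes.}
The \emph{succinctness gap} is the worst-case ratio between the optimal utility from $k$ mechanisms and from arbitrarily many. For general screening problems it is $\Theta(k/N)$ (Theorem~\ref{thm:size}). In auctions a constant number of mechanisms suffices, and we find the exact trade-off.

\medskip\noindent\textbf{Theorem} (Theorem~\ref{thm:auction}).
In every downward-closed auction environment, a consistent, hedging-proof $k$-ambiguous auction extracts a $(1-1/k)^k$ fraction of the optimal welfare as revenue. This is tight for every $k$, already for one buyer and one item. The succinctness gap for auctions is also exactly $(1-1/k)^k$.

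\subsection{Related Work}

\paragraph{Ambiguous Contracts and Mechanisms.}
We take the notions of an ambiguous mechanism and of consistency from \citet{DKM17}, along with the idea of excluding low types in some of the posted mechanisms. For one item and pure reports, they obtain nearly the full surplus when there are many types. Theorem~\ref{thm:auction} shows that hedging lowers the worst-case guarantee to exactly $1/e$. The size parameter $k$, the succinctness gap, and the plan of first protecting and then balancing follow \citet{DFR25}. Their balancing routine adds a constant to all payments. We need a different one, since we may have no transfers.

\citet{TZ21} characterize implementability by ambiguous mechanisms with transfers through a form of cyclical monotonicity. They treat randomized reports, and they give an allocation problem in which concealment strictly helps. We therefore do not claim as new the qualitative point that ambiguity can help in screening, nor the minimax step in Lemma~\ref{lem:protect}. To our knowledge, no constant-factor guarantee against a hedging agent was known.

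\paragraph{Hedging and Updating.}
\citet{Saito15} and \citet{KZ20} model agents for whom randomization removes only part of the ambiguity. Such agents value mixed deviations less than ours does, so our mechanisms work for them too. The gains in \citet{BR14} and \citet{BLL19} come from how agents update after an ambiguous message. In our model, no ambiguity remains when the agent acts on the chosen alternative. \citet{CKMR24} obtain gains in persuasion under other ambiguity preferences.

\paragraph{Approximation in Contracts and Auctions.}
For a known type, linear contracts approximate the first best within a factor linear in $n$ \citep{DRT19}. With private types, the guarantees also depend on the number of types \citep{GSW21,CMG21}. Menus of randomized contracts were studied by \citet{CMG22}. In auctions, full surplus extraction by classic mechanisms relies on correlation across buyers \citep{CM88}. For one buyer with correlated item values, no bounded menu guarantees a constant fraction even of the optimal revenue \citep{HN19}. Our auctions add entry fees to VCG, a familiar device \citep[e.g.,][]{Yao15}.

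\section{Model and Preliminaries}

\begin{definition}[Instance]
A screening instance $(\Theta,f,X,u,v)$ consists of:
\begin{itemize}[noitemsep]
\item a set $\Theta$ of $N$ types, with a prior $f$ of full support;
\item a finite set $X$ of alternatives;
\item for each type $\theta$, a utility function $u_\theta:X\to\mathbb{R}$ for the agent (he) and a utility function $v_\theta:X\to\mathbb{R}_+$ for the principal (she).
\end{itemize}
\end{definition}

Utilities extend linearly to lotteries $L\in\Delta(X)$, and $L(x)$ is the probability of $x$ under $L$. For each type $\theta$ we fix a \emph{target} $x_\theta\in\arg\max_x v_\theta(x)$. The full-information benchmark is $\FI=\sum_\theta f(\theta)v_\theta(x_\theta)$.

In applications, an alternative is an offer that the agent sees and then responds to optimally, possibly by declining it. The functions $u$ and $v$ include this response, so no separate participation constraint is needed. As usual, ties are broken in favor of the principal.

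\subsection{Classic Mechanisms}

A \emph{mechanism} is a map $M:\Theta\to\Delta(X)$ from reports to lotteries. Under truthful reporting, its value is $V(M)=\sum_y f(y)v_y(M(y))$. It is \emph{incentive compatible (IC)} if $u_\theta(M(\theta))\ge u_\theta(M(y))$ for all $\theta,y\in\Theta$.

\subsection{Ambiguous Mechanisms}

A \emph{$k$-ambiguous mechanism} is a multiset $\tau=\{M^1,\dots,M^k\}$ of mechanisms, which need not be IC. The agent sees $\tau$ and sends a report. Then one of the $k$ mechanisms selects an alternative. The agent has max-min preferences \citep{GS89}, so truthful reporting is worth $U_\tau(\theta)=\min_j u_\theta(M^j(\theta))$ to him.

\begin{definition}[Hedging-proof, consistent]
An ambiguous mechanism $\tau$ is \emph{hedging-proof} if
\[
U_\tau(\theta)\;\ge\;\min_{j\in[k]}\ \sum_{y\in\Theta}\sigma(y)\,u_\theta(M^j(y))
\qquad\text{for all }\theta\in\Theta\text{ and }\sigma\in\Delta(\Theta).
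\]
Its value is $V(\tau)=\min_jV(M^j)$. It is \emph{consistent} if $V(M^1)=\dots=V(M^k)$.
\end{definition}

Let $\OPT_k$ be the supremum of $V(\tau)$ over consistent, hedging-proof $k$-ambiguous mechanisms, and let $\OPT=\sup_k\OPT_k$. Thus $\OPT_1$ is the classic optimum. All our positive results satisfy consistency, and all our negative results hold without it.

Using types as messages is without loss. For any other message space, replace the report $\theta$ by the optimal mixed strategy of type $\theta$. This preserves $k$ and the value of each mechanism. The result is hedging-proof, because a mixture of mixed strategies was already available to the agent.

\begin{example}[Separation]
A buyer has value $5$, $10$ or $20$, with probabilities $\frac12,\frac14,\frac14$. A posted price is an optimal classic mechanism, so $\OPT_1=5$. Consider the following two mechanisms.
\begin{center}
\begin{tabular}{|c|c|c|c|}
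\hline
 & report $5$ & report $10$ & report $20$\\ \hline
$M^1$ & no offer & price $10$ & price $14$\\
$M^2$ & price $5$ with prob.\ $2/5$ & price $10$ with prob.\ $3/5$ & price $14$\\ \hline
\end{tabular}
\end{center}
Both have revenue $6$, and in both the truthful utilities are $0,0,6$. Neither is IC. However, every report gives types $5$ and $10$ utility $0$ under $M^1$, and every report gives type $20$ utility $6$ under $M^2$. So no mixed report is profitable, and $\OPT_2\ge6$.
\end{example}

\section{Optimal Hedging-Proof Mechanisms}

\subsection{Characterization and Separability}

For a vector of \emph{promises} $U\in\mathbb{R}^\Theta$ and types $\theta,y$, let
\[
S_U(\theta,y)=\{L\in\Delta(X)\;:\;u_y(L)\ge U(y)\ \text{ and }\ u_\theta(L)\le U(\theta)\}.
\]
These are the lotteries that keep the promise to $y$ without tempting $\theta$. Consider the following linear program in the variables $V$, $U$ and $L_{\theta y}$:
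\begin{equation}\label{eq:lp}
\max\ V\quad\text{s.t.}\quad L_{\theta y}\in S_U(\theta,y)\ \ \forall\theta,y,
\qquad \sum_y f(y)\,v_y(L_{\theta y})\ge V\ \ \forall\theta.
\end{equation}
Constant mechanisms show that it is feasible. The feasible pairs $(U,L)$ form a polytope, since the constraints force $U(\theta)=u_\theta(L_{\theta\theta})$.

\begin{theorem}[Separability]\label{thm:sep}
The value of \eqref{eq:lp} equals $\OPT$ and $\OPT_N$, and it bounds $V(\tau)$ for every hedging-proof $\tau$. In particular,
\[
\OPT=\max_U\ \min_{\theta}\ \sum_y f(y)\max_{L\in S_U(\theta,y)}v_y(L),
\]
where $U$ ranges over the vectors for which all sets $S_U(\theta,y)$ are non-empty. An optimal consistent mechanism can be computed in polynomial time.
\end{theorem}

\paragraph{Proof Outline.}
We first show that each type must be protected by one mechanism in the convex hull of $\tau$. We then show how to equalize the values of the protecting mechanisms.

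\subsection{Protecting a Type}

A mechanism $M\in\conv(\tau)$ \emph{protects} type $\theta$ if $u_\theta(M(y))\le U_\tau(\theta)$ for all $y$.

\begin{lemma}\label{lem:protect}
An ambiguous mechanism $\tau$ is hedging-proof if and only if every type is protected by some $M\in\conv(\tau)$.
\end{lemma}

\begin{proof}
By the minimax theorem,
\[
\max_\sigma\min_j\sum_y\sigma(y)u_\theta(M^j(y))=\min_{M\in\conv(\tau)}\max_y u_\theta(M(y)).\qedhere
\]
\end{proof}

\subsection{A Balancing Routine}

\begin{lemma}\label{lem:balance}
Let $C_1,\dots,C_k\subseteq\Delta(X)$ be non-empty polytopes, and let
$\hat U(y)=\min_j\max_{L\in C_j}u_y(L)$. Suppose that $\tau=\{M^1,\dots,M^k\}$ satisfies
\begin{equation}\label{eq:menus}
M^j(y)\in C_j\quad\text{and}\quad u_y(M^j(y))\ge\hat U(y)\qquad\text{for all }j,y.
\end{equation}
Then $\tau$ is hedging-proof and $\OPT_k\ge V(\tau)$.
\end{lemma}

\begin{proof}
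Fix $\theta$, and let $j$ attain the minimum in $\hat U(\theta)$. Every lottery of $M^j$ lies in $C_j$, so it is worth at most $\hat U(\theta)\le U_\tau(\theta)$ to $\theta$. Hence $M^j$ protects $\theta$, and $\tau$ is hedging-proof.

Let $G^j$ give each type a favorite lottery in $C_j$. The mechanism $G^j$ is IC, and it satisfies \eqref{eq:menus} in place of $M^j$. If $V(G^j)\ge V(\tau)$ for some $j$, we use $G^j$ alone. Otherwise $V(G^j)<V(\tau)\le V(M^j)$ for all $j$. We then replace each $M^j$ by a convex combination of $M^j$ and $G^j$ with value exactly $V(\tau)$. This preserves \eqref{eq:menus}, so the result is hedging-proof and consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\tau$ be hedging-proof, and let $M^\theta\in\conv(\tau)$ protect $\theta$. Since $M^\theta$ is a convex combination of members of $\tau$, we have $u_y(M^\theta(y))\ge U_\tau(y)$ for all $y$, and $V(M^\theta)\ge V(\tau)$. So $U=U_\tau$, $L_{\theta y}=M^\theta(y)$ and $V=V(\tau)$ are feasible for \eqref{eq:lp}.

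Conversely, take a feasible solution. Let $C_\theta=\{L:u_\theta(L)\le U(\theta)\}$ and $M^\theta(y)=L_{\theta y}$. The lotteries $L_{\theta y}\in C_\theta$ show that $\hat U(y)\ge U(y)$, and the set $C_y$ shows that $\hat U(y)\le U(y)$. So \eqref{eq:menus} holds, and Lemma~\ref{lem:balance} gives $\OPT_N\ge V$. Solving \eqref{eq:lp} and balancing both take polynomial time.
\end{proof}

\section{A Constant Fraction of the Full-Information Optimum}

\begin{theorem}[Main result]\label{thm:main}
Every screening instance satisfies $\OPT\ge\FI/6$. A consistent, hedging-proof mechanism with this guarantee can be computed in polynomial time.
\end{theorem}

We may assume that $|X|\ge2$ and that no $u_\theta$ is constant, since replacing a constant $u_\theta$ by another function only adds incentive constraints. Positive affine transformations of $u_\theta$ preserve hedging-proofness. So we normalize each $u_\theta$ to have minimum $0$ and maximum $1$. Define
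\[
d(y,\theta)=\max_{x\in X}\,\bigl(u_y(x)-u_\theta(x)\bigr).
\]
Then $0\le d\le1$, $d(y,y)=0$, and $d$ satisfies the triangle inequality. It need not be symmetric. For every alternative $x$, the difference $u_y(x)-u_\theta(x)$ lies in $[-d(\theta,y),\,d(y,\theta)]$.

\paragraph{Proof Outline.}
Consider the lottery that $y$ receives in the mechanism that protects $\theta$. Placing weight on the target $x_y$ may tempt $\theta$ more than it helps $y$, by as much as $d(\theta,y)$. We can compensate by placing weight on an alternative that attains $d(y,\theta)$. The difference $U(y)-U(\theta)$ determines the mix. Lowering $U(y)$ makes room for $y$'s target, but it makes $y$ harder to protect. By minimax, it suffices to resolve this conflict on average over $\theta$, for any given distribution. Section~\ref{sec:potential} finds promises under which the average share of the target in the mix is exactly $1/2$, for all $y$ simultaneously. Section~\ref{sec:lotteries} turns them into lotteries, losing a further factor of $3$.

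\subsection{Balanced Potentials}\label{sec:potential}

The first step of the next proof resembles the classical derivation of ratings from paired comparisons \citep{Zermelo29}, with a clipped linear response. The second step uses the triangle inequality to show that the clipping is never active.

\begin{lemma}\label{lem:potential}
Let $\Theta$ be finite, and let $d:\Theta^2\to\mathbb{R}_+$ vanish on the diagonal and satisfy the triangle inequality. Let $\mu\in\Delta(\Theta)$ have full support. Then there are $\psi:\Theta\to\mathbb{R}$ and $\rho:\Theta^2\to[0,1]$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\psi(y)-\psi(\theta)=(1-\rho(\theta,y))\,d(y,\theta)-\rho(\theta,y)\,d(\theta,y)$ for all $\theta,y$;
\item $\sum_\theta\mu(\theta)\rho(\theta,y)=1/2$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_{y\theta}=d(y,\theta)+d(\theta,y)$. Points with $D_{y\theta}=0$ have the same distances to and from all other points. We can merge them, add their masses, and extend $\psi$ and $\rho$ back afterwards. So assume that $D_{y\theta}>0$ for $y\ne\theta$.

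Write $\clip(s)=\min\{1,\max\{0,s\}\}$. Given $\psi$, set $\rho(y,y)=1/2$ and
\begin{equation}\label{eq:rho}
\rho(\theta,y)=\clip\left(\frac{d(y,\theta)-\psi(y)+\psi(\theta)}{D_{y\theta}}\right)\qquad\text{for }\theta\ne y.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{Some $\psi$ satisfies (b).} For $y\ne\theta$, let
\[
h_{y\theta}(s)=\int_0^s\left(\frac12-\clip\left(\frac{d(y,\theta)-t}{D_{y\theta}}\right)\right)dt.
\]
The integrand is continuous. It equals $1/2$ for large $t$ and $-1/2$ for very negative $t$. So $h_{y\theta}$ is continuously differentiable, bounded below, and tends to $+\infty$ as $|s|\to\infty$. The identity $\clip(1-s)=1-\clip(s)$ gives $h_{\theta y}(-s)=h_{y\theta}(s)$. Hence the following sum over unordered pairs of distinct points is well defined:
\[
\Phi(\psi)=\sum_{\{y,\theta\}}\mu(y)\mu(\theta)\,h_{y\theta}\bigl(\psi(y)-\psi(\theta)\bigr).
\]
It is unchanged when a constant is added to $\psi$, and it tends to $+\infty$ as $\max\psi-\min\psi\to\infty$. So it has a minimizer $\psi$, at which
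\[
0=\frac{\partial\Phi}{\partial\psi(y)}=\mu(y)\sum_{\theta\ne y}\mu(\theta)\left(\frac12-\rho(\theta,y)\right)\qquad\text{for all }y.
\]
This is (b).

\medskip\noindent\textbf{Step 2:} \emph{This $\psi$ satisfies (a).} It suffices to show that $\psi(y)-\psi(z)\le d(y,z)$ for all $y,z$. The fraction in \eqref{eq:rho} then lies in $[0,1]$, and rearranging gives (a).

Suppose instead that $\psi(y)-\psi(z)>d(y,z)$. We claim that $\rho(\theta,z)\ge\rho(\theta,y)$ for all $\theta$, with strict inequality for $\theta=y$. This contradicts (b).

For $\theta=y$ we have $\rho(y,z)=1>\rho(y,y)$. For $\theta=z$ we have $\rho(z,z)>0=\rho(z,y)$. For any other $\theta$, let $c=\rho(\theta,y)$. We may assume that $c>0$. Then the fraction in \eqref{eq:rho} is at least $c$, which means that
\[
\psi(y)-\psi(\theta)\le(1-c)\,d(y,\theta)-c\,d(\theta,y).
\]
The triangle inequality gives $d(y,\theta)\le d(y,z)+d(z,\theta)$ and $d(\theta,y)\ge d(\theta,z)-d(y,z)$. Therefore
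\[
\psi(y)-\psi(\theta)\le d(y,z)+(1-c)\,d(z,\theta)-c\,d(\theta,z).
\]
Subtracting $\psi(y)-\psi(z)>d(y,z)$ yields $\psi(z)-\psi(\theta)\le(1-c)\,d(z,\theta)-c\,d(\theta,z)$. Hence $\rho(\theta,z)\ge c$, as claimed.
\end{proof}

\subsection{From Potentials to Lotteries}\label{sec:lotteries}

\begin{lemma}\label{lem:lottery}
For every $\mu\in\Delta(\Theta)$ with full support, there are promises $U$ and lotteries $L_{\theta y}\in S_U(\theta,y)$ such that $\sum_\theta\mu(\theta)L_{\theta y}(x_y)\ge1/6$ for all $y$.
\end{lemma}

\begin{proof}
Take $\psi$ and $\rho$ from Lemma~\ref{lem:potential}. By (a) and $d\le1$, we have $\max\psi-\min\psi\le1$. So the promises
\[
U(y)=\tfrac13\bigl(1+\psi(y)-\min\psi\bigr)
\]
lie in $[\frac13,\frac23]$. Fix $\theta$ and $y$, possibly equal, and write $\rho=\rho(\theta,y)$. Let $x^*$ attain $d(y,\theta)$, and consider the lottery $A=\rho\,x_y+(1-\rho)\,x^*$. By (a),
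\begin{equation}\label{eq:A}
u_y(A)-u_\theta(A)\ \ge\ (1-\rho)\,d(y,\theta)-\rho\,d(\theta,y)\ =\ 3\bigl(U(y)-U(\theta)\bigr).
\end{equation}
Choose $\overline x$ with $u_y(\overline x)=1$ and $\underline x$ with $u_\theta(\underline x)=0$. The number $\lambda=U(y)-\frac13u_y(A)$ lies in $[0,\frac23]$, so
\[
L_{\theta y}=\tfrac13A+\lambda\,\overline x+\left(\tfrac23-\lambda\right)\underline x
\]
is a lottery. Since $u_y\ge0$, we have $u_y(L_{\theta y})\ge\frac13u_y(A)+\lambda=U(y)$. Since $u_\theta\le1$, inequality \eqref{eq:A} gives
\[
u_\theta(L_{\theta y})\le\tfrac13u_\theta(A)+\lambda=U(y)-\tfrac13\bigl(u_y(A)-u_\theta(A)\bigr)\le U(\theta).
\]
Thus $L_{\theta y}\in S_U(\theta,y)$. Finally, $L_{\theta y}(x_y)\ge\rho(\theta,y)/3$, and (b) completes the proof.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ be the polytope of feasible pairs $(U,L)$ in \eqref{eq:lp}. By Theorem~\ref{thm:sep} and the minimax theorem,
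\[
\OPT=\min_{\mu\in\Delta(\Theta)}\ \max_{(U,L)\in\mathcal P}\ \sum_\theta\mu(\theta)\sum_yf(y)\,v_y(L_{\theta y}).
\]
Since $v_y\ge0$, we have $v_y(L_{\theta y})\ge L_{\theta y}(x_y)\,v_y(x_y)$. By Lemma~\ref{lem:lottery}, the inner maximum is therefore at least $\FI/6$ whenever $\mu$ has full support. The inner maximum is continuous in $\mu$, so the bound holds for all $\mu$. The algorithm is that of Theorem~\ref{thm:sep}.
\end{proof}

\subsection{An Upper Bound on the Constant}

\begin{proposition}\label{prop:third}
For every $\delta>0$, some instance has $\OPT\le(\frac13+\delta)\,\FI$.
\end{proposition}

\begin{proof}
Let $\Theta=\{0,1,\dots,n\}$ and $X=\{x_0,\dots,x_n\}$, and fix $\varepsilon\in(0,1)$. Let $f(0)=\frac13$ and $f(y)=\frac{2}{3n}$ for $y\ge1$. Let $v_y$ be the indicator of $x_y$, so that $\FI=1$. Set $u_0(L)=1-L(x_0)$, and $u_y(L)=u_0(L)-\varepsilon L(x_y)$ for $y\ge1$.

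Take a feasible solution of \eqref{eq:lp}, and let $t=U(0)\in[0,1]$. For all $\theta$ we have $L_{\theta0}(x_0)\le1-t$ and $U(\theta)\le u_\theta(L_{0\theta})\le u_0(L_{0\theta})\le t$. For distinct $\theta,y\ge1$, write $\alpha=L_{\theta y}(x_y)$ and $\beta=L_{\theta y}(x_\theta)$. Then
\[
\varepsilon(\beta-\alpha)=u_y(L_{\theta y})-u_\theta(L_{\theta y})\ge U(y)-U(\theta)
\quad\text{and}\quad
(1-\varepsilon)(\alpha+\beta)\le u_\theta(L_{\theta y})\le t.
\]
Hence $2\alpha\le\frac{t}{1-\varepsilon}+\frac{U(\theta)-U(y)}{\varepsilon}$. Now average the value constraint of \eqref{eq:lp} over $\theta\in[n]$. The differences $U(\theta)-U(y)$ cancel, and the terms with $\theta=y$ contribute at most $1/n$. So
\[
V\le\frac{1-t}{3}+\frac23\cdot\frac{t}{2(1-\varepsilon)}+\frac1n\le\frac{1}{3(1-\varepsilon)}+\frac1n.
\]
Take $\varepsilon$ small and $n$ large.
\end{proof}

\subsection{Consequences for Contracts and Persuasion}

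\paragraph{Contracts.}
Let each type have $n$ hidden actions, with its own non-negative costs and its own distributions over non-negative rewards. One action has zero cost and zero reward. The agent reports a type, receives a contract, and then acts. So the ambiguity concerns which contract a report will bring, and it is resolved before the action. In \citet{DFPS24} it is resolved after the action. Let $W_\theta$ be the largest expected reward minus cost among the actions of type $\theta$.

\begin{corollary}\label{cor:contracts}
A consistent, hedging-proof ambiguous menu of randomized linear contracts gives the principal at least $\frac{1}{6(n-1)}\sum_\theta f(\theta)W_\theta$.
\end{corollary}

\begin{proof}
A linear contract pays a share $\alpha\in[0,1]$ of the reward, so it gives the principal non-negative utility from every type. For each $\theta$, some linear contract gives her at least $W_\theta/(n-1)$ from that type \citep[Lemma~2]{DFPS24}. Let $X$ contain one such contract per type, and apply Theorem~\ref{thm:main}.
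\end{proof}

Even for a single known type, the best classic contract can be arbitrarily close to $W_\theta/(n-1)$ \citep{DRT19,DFPS24}. So the corollary is tight up to the factor $6$. Classic menus have no guarantee that depends on $n$ alone (Remark~\ref{rem:hiring}).

\paragraph{Persuasion.}
Consider Bayesian persuasion \citep{KG11} with finitely many states and actions, and with non-negative payoffs for the sender. The receiver's payoffs and beliefs depend on his private type. He reports a type, learns which experiment is run, sees its signal, and acts. Let $X$ contain a sender-optimal experiment for each type. Theorem~\ref{thm:main} gives the following.

\begin{corollary}
A consistent, hedging-proof ambiguous menu of randomized experiments gives the sender at least $1/6$ of her expected optimal value against a receiver of known type.
\end{corollary}

\section{Ambiguous Mechanisms of Different Size: Succinctness Gap}

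Following \citet{DFR25}, the \emph{$k$-succinctness gap} of a class of instances is the infimum of $\OPT_k/\OPT$ over its instances with $\OPT>0$.

\subsection{General Screening Problems}

\begin{theorem}\label{thm:size}
Let $N\ge2$ and $1\le k\le N$. Every instance with $N$ types has $\OPT_k\ge\frac{k}{6N}\FI$. Some instance with $N$ types has $\OPT_k\le\frac kN\FI$ and $\OPT\ge\frac12\FI$. Hence the succinctness gap lies between $\frac{k}{6N}$ and $\frac{2k}{N}$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $K$ consist of the $k$ types with the largest $f(y)v_y(x_y)$. Apply Theorem~\ref{thm:main} to the instance restricted to $K$. We obtain a solution $(U,L)$ of \eqref{eq:lp} on $K$ with $\sum_{y\in K}f(y)v_y(L_{\theta y})\ge\frac{k}{6N}\FI$ for all $\theta\in K$.

For $\theta\in K$, let $C_\theta=\{L:u_\theta(L)\le U(\theta)\}$. Let $M^\theta$ give $L_{\theta y}$ to each $y\in K$, and a favorite lottery in $C_\theta$ to every other type. As in the proof of Theorem~\ref{thm:sep}, $\hat U$ agrees with $U$ on $K$, so \eqref{eq:menus} holds. The other types contribute non-negative value, and Lemma~\ref{lem:balance} gives the bound.

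\emph{Upper bound.} Let $X=\Theta$ and let $f$ be uniform. Set $v_\theta(L)=L(\theta)$ and $u_\theta(L)=1-L(\theta)$, so that $\FI=1$. Take $U\equiv\frac12$, and let $L_{\theta y}$ be uniform on a two-element set that contains $\theta$ and $y$. This shows that $\OPT\ge\frac12$.

Now let $\tau$ be a hedging-proof $k$-ambiguous mechanism, and fix a report $y_0$. Let $p_\theta=1-U_\tau(\theta)$, which is the largest probability with which a member of $\tau$ maps the report $\theta$ to the alternative $\theta$. Type $\theta$ does not gain by reporting $y_0$, so $p_\theta\le\max_jM^j(y_0)(\theta)\le\sum_jM^j(y_0)(\theta)$. Summing over $\theta$ gives $V(\tau)\le\frac1N\sum_\theta p_\theta\le\frac kN$.
\end{proof}

In particular, classic mechanisms can be limited to $\FI/N$, which a constant mechanism already achieves.

\subsection{Auctions}

We now allow several buyers. Each has finitely many types, and the joint prior may be correlated. The feasible allocations form a finite \emph{downward-closed} family: replacing any buyer's bundle by the empty bundle preserves feasibility. A buyer's value is non-negative, depends only on his own type and bundle, and is zero for the empty bundle. Utilities are quasi-linear. Let $W$ be the expected optimal welfare.

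An auction maps each profile of reports to a lottery over allocations and payments. A collection of $k$ auctions is \emph{hedging-proof} if the following holds for every type of every buyer, when the others are truthful. Truthful reporting maximizes, over all mixed reports, the minimum of his $k$ interim expected utilities, and this minimum is non-negative. The collection is \emph{consistent} if all $k$ auctions have the same expected revenue. We define $\REV_k$ and $\REV$ in the same way as $\OPT_k$ and $\OPT$. Let
\[
\gamma_k=(1-1/k)^k,
\]
so that $\gamma_1=0$, $\gamma_2=1/4$, $\gamma_3=8/27$, and $\gamma_k$ increases to $1/e$.

\begin{theorem}[Exact bounds for auctions]\label{thm:auction}\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every instance satisfies $\REV_k\ge\gamma_kW$ for all $k$.
\item For every $\varepsilon>0$, some instance with one buyer and one item satisfies $\REV_k\le(\gamma_k+\varepsilon)W$ for all $k$.
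\item For every $k$ and $\varepsilon>0$, some instance with one unit-demand buyer satisfies $\REV_k\le(\gamma_k+\varepsilon)W$ and $\REV\ge(1-\varepsilon)W$.
\end{enumerate}
Since $\REV\le W$, the succinctness gap for auctions is exactly $\gamma_k$.
\end{theorem}

\paragraph{Positive Result.}
Each of our $k$ auctions runs VCG with an entry fee, and sometimes excludes buyers whose VCG utility is low. The first auction excludes a few types with certainty. Later auctions exclude more types with lower probability, so that all $k$ lose the same amount of value.

\begin{proof}[Proof of Theorem~\ref{thm:auction}(i)]
The case $k=1$ is trivial, so let $k\ge2$. Put $z=1-1/k$, and let $r_j=z^{j-1}$ and $\beta_j=z^{k-j}$ for $j\in[k]$. Set $\beta_0=0$.

Fix a buyer $i$. Under VCG with Clarke payments, let $a(\theta)\ge0$ be the interim utility of his type $\theta$, and let $\pi(\theta)\ge0$ be its interim payment. Write $w=a+\pi$ and $W_i=\E[w]$, so that $\sum_iW_i=W$.

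Sort his types by increasing $a$. For each $j$, choose a fractional initial segment $s_j$ of this order with $\E[s_jw]=\beta_jW_i$. That is, $s_j$ equals $1$ before some boundary type, lies in $[0,1]$ at that type, and equals $0$ after it. We can arrange that $0\equiv s_0\le s_1\le\dots\le s_k\equiv1$. Let $A_j$ be the value of $a$ at the boundary type. Then
\begin{equation}\label{eq:seg}
s_j(\theta)>0\ \Rightarrow\ a(\theta)\le A_j,\qquad s_j(\theta)<1\ \Rightarrow\ a(\theta)\ge A_j.
\end{equation}
Define $P(a)=\max_{j\in[k]}r_j\min\{a,A_j\}$, and note that $P(a)\le a$.

Auction $j$ first runs VCG on the reports. Suppose that buyer $i$ reported $\theta'$, and write $a'=a(\theta')$ and $s=s_j(\theta')$. With probability $r_js$, his bundle and his VCG payment are canceled. In either case he pays the fee $P(a')-r_js\,a'$, which is non-negative by \eqref{eq:seg}. We do this independently for every buyer. Cancellations preserve feasibility and do not affect the other buyers.

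\medskip\noindent\textbf{Incentives.}
Let the buyer have type $\theta$, and write $a=a(\theta)$. No report gives him more than $a$ in VCG. So his interim utility from reporting $\theta'$ in auction $j$ is at most
\begin{equation}\label{eq:dev}
(1-r_js)\,a-P(a')+r_js\,a'\ =\ a-\Bigl[s\bigl(P(a')+r_j(a-a')\bigr)+(1-s)P(a')\Bigr],
\end{equation}
with equality if $\theta'=\theta$. Truthful reporting thus gives $a-P(a)\ge0$ in all $k$ auctions.

Let $j$ attain the maximum in $P(a)$. If $s>0$, then $a'\le A_j$, and so $P(a')+r_j(a-a')\ge r_ja\ge P(a)$. If $s<1$, then $a'\ge A_j$, and so $P(a')\ge r_jA_j\ge P(a)$. Hence \eqref{eq:dev} is at most $a-P(a)$ for every $\theta'$. No report is profitable in auction $j$, so no mixed report is profitable in the worst case.

\medskip\noindent\textbf{Revenue.}
In auction $j$, the buyer's expected payment is
\[
\E\bigl[(1-r_js_j)\pi+P(a)-r_js_ja\bigr]=\E[\pi+P(a)]-r_j\beta_jW_i=\E[\pi+P(a)]-z^{k-1}W_i.
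\]
This does not depend on $j$, which proves consistency. Whenever $s_j>0$, \eqref{eq:seg} gives $\pi+P(a)\ge r_jw$. The weights $s_j-s_{j-1}$ are non-negative and sum to $1$, so
\[
\E[\pi+P(a)]\ \ge\ \sum_{j=1}^kr_j(\beta_j-\beta_{j-1})W_i\ =\ \bigl(z^{k-1}+(k-1)z^{k-1}(1-z)\bigr)W_i.
\]
The buyer therefore pays at least $(k-1)z^{k-1}(1-z)W_i=\gamma_kW_i$. Summing over the buyers completes the proof.
\end{proof}

\paragraph{Negative Result.}
Parts (ii) and (iii) are proved in Appendix~\ref{app:upper}. Values grow geometrically, and each value level carries the same welfare. By mixing over lower reports, a type secures the value of a zero-sum game whose rows are the lower levels and whose columns are the $k$ auctions. A game with $k$ columns has an optimal strategy supported on at most $k$ rows, and this produces the bound $\gamma_k$. For (iii), each type can profitably imitate only a small random sample of each lower level. Many auctions can exclude these samples one at a time, but $k$ auctions cannot distinguish a typical sample from the whole level.

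\section{Conclusion and Future Work}

Hedging erases the value of ambiguity when there is a single type to protect. With private types, ambiguity recovers a constant fraction of the full-information optimum in every screening problem. In auctions, two mechanisms already suffice for a constant fraction.

Three questions remain open. The best universal constant lies in $[1/6,1/3]$, and we have not determined it. We do not know whether a constant number of menus suffices for Corollary~\ref{cor:contracts}. Finally, our agent is fully max-min, and it would be useful to know how the guarantees degrade under milder ambiguity aversion.

\begin{thebibliography}{99}\small
\bibitem[Beauch\^ene et~al.(2019)]{BLL19} Beauch\^ene, D., Li, J., and Li, M. (2019). Ambiguous persuasion. \emph{Journal of Economic Theory}, 179:312--365.
\bibitem[Bose and Renou(2014)]{BR14} Bose, S. and Renou, L. (2014). Mechanism design with ambiguous communication devices. \emph{Econometrica}, 82(5):1853--1872.
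\bibitem[Castiglioni et~al.(2021)]{CMG21} Castiglioni, M., Marchesi, A., and Gatti, N. (2021). Bayesian agency: Linear versus tractable contracts. In \emph{EC}.
\bibitem[Castiglioni et~al.(2022)]{CMG22} Castiglioni, M., Marchesi, A., and Gatti, N. (2022). Designing menus of contracts efficiently: The power of randomization. In \emph{EC}.
\bibitem[Cheng(2020)]{Cheng20} Cheng, X. (2020). Ambiguous persuasion under dynamic consistency. arXiv:2010.05376.
\bibitem[Cheng et~al.(2024)]{CKMR24} Cheng, X., Klibanoff, P., Mukerji, S., and Renou, L. (2024). Persuasion with ambiguous communication. arXiv:2410.05504.
\bibitem[Cr\'emer and McLean(1988)]{CM88} Cr\'emer, J. and McLean, R. (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56(6).
\bibitem[Di~Tillio et~al.(2017)]{DKM17} Di~Tillio, A., Kos, N., and Messner, M. (2017). The design of ambiguous mechanisms. \emph{Review of Economic Studies}, 84(1):237--276.
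\bibitem[D\"utting et~al.(2019)]{DRT19} D\"utting, P., Roughgarden, T., and Talgam-Cohen, I. (2019). Simple versus optimal contracts. In \emph{EC}.
\bibitem[D\"utting et~al.(2024)]{DFPS24} D\"utting, P., Feldman, M., Peretz, D., and Samuelson, L. (2024). Ambiguous contracts. \emph{Econometrica}, 92(6):1967--1992.
\bibitem[D\"utting et~al.(2025)]{DFR25} D\"utting, P., Feldman, M., and Rashti, Y. (2025). Succinct ambiguous contracts. arXiv:2503.02592.
\bibitem[Gilboa and Schmeidler(1989)]{GS89} Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18(2):141--153.
\bibitem[Guruganesh et~al.(2021)]{GSW21} Guruganesh, G., Schneider, J., and Wang, J. (2021). Contracts under moral hazard and adverse selection. In \emph{EC}.
\bibitem[Hart and Nisan(2019)]{HN19} Hart, S. and Nisan, N. (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 183.
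\bibitem[Kamenica and Gentzkow(2011)]{KG11} Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101(6).
\bibitem[Ke and Zhang(2020)]{KZ20} Ke, S. and Zhang, Q. (2020). Randomization and ambiguity aversion. \emph{Econometrica}, 88(3).
\bibitem[Raiffa(1961)]{Raiffa61} Raiffa, H. (1961). Risk, ambiguity, and the Savage axioms: Comment. \emph{Quarterly Journal of Economics}, 75(4).
\bibitem[Saito(2015)]{Saito15} Saito, K. (2015). Preferences for flexibility and randomization under uncertainty. \emph{American Economic Review}, 105(3).
\bibitem[Tang and Zhang(2021)]{TZ21} Tang, R. and Zhang, M. (2021). Maxmin implementation. \emph{Journal of Economic Theory}, 194:105250.
\bibitem[Yao(2015)]{Yao15} Yao, A. C.-C. (2015). An $n$-to-1 bidder reduction for multi-item auctions and its applications. In \emph{SODA}.
\bibitem[Zermelo(1929)]{Zermelo29} Zermelo, E. (1929). Die Berechnung der Turnier-Ergebnisse als ein Maximumproblem der Wahrscheinlichkeitsrechnung. \emph{Mathematische Zeitschrift}, 29.
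\end{thebibliography}

\appendix
\section{Proof of the Upper Bounds for Auctions}\label{app:upper}

\begin{lemma}\label{lem:matrix}
Let $Q\in[0,1]^{H\times k}$, and let $g_h=\max_{\sigma\in\Delta([h])}\min_j\sum_{\ell\le h}\sigma_\ell Q_{\ell j}$. Then every $s\in\Delta([H])$ satisfies
\[
\min_{j\in[k]}\ \sum_hs_h(Q_{hj}-g_h)\le\gamma_k.
\]
\end{lemma}

\begin{proof}
Maximizing the left-hand side over $s$ is a zero-sum game with $k$ columns. A basic optimal solution has at most $k$ non-zero entries. So we may assume that $s$ is supported on $h_1<\dots<h_\kappa$, with $\kappa\le k$. Let $0=\xi_0<\xi_1<\dots<\xi_\kappa=1$ be the cumulative masses, and define $b\in[0,1]$ by $1-b=\min_j\sum_hs_hQ_{hj}$.

Conditioning $s$ on $\{h_1,\dots,h_i\}$ shows that $g_{h_i}\ge(\xi_i-b)/\xi_i$. Also $g_{h_i}\ge0$. With $\eta_i=\max\{\xi_i,b\}$, this gives $g_{h_i}\ge1-b/\eta_i$. So the left-hand side is at most
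\[
T=\sum_{i=1}^\kappa(\xi_i-\xi_{i-1})\frac{b}{\eta_i}\;-\;b.
\]
If $k=1$, then $T=0$. Let $k\ge2$, and write $\zeta_i=\min\{\xi_i,b\}$. The first summand equals $\zeta_1$. For $i\ge2$ we have $\xi_i-\xi_{i-1}=(\zeta_i-\zeta_{i-1})+(\eta_i-\eta_{i-1})$ and $b/\eta_i\le1$. So the $i$th summand is at most $(\zeta_i-\zeta_{i-1})+b(1-\eta_{i-1}/\eta_i)$. Since $\zeta_\kappa=b$,
\[
T\le b\sum_{i=2}^\kappa\left(1-\frac{\eta_{i-1}}{\eta_i}\right).
\]
The ratios $\eta_{i-1}/\eta_i$ have product $\eta_1\ge b$. Pad them with ones until there are $k-1$ of them. The AM--GM inequality then gives $T\le(k-1)\,b\,(1-b^{1/(k-1)})$. This is maximized at $b^{1/(k-1)}=1-1/k$, where it equals $\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}(ii) and (iii)]
\textbf{The instances.}
Fix integers $H,B,m\ge2$ and $n\ge1$. The types form $H$ disjoint levels, with $\Theta_1=[n]$ and $\Theta_{h+1}=(\Theta_h)^m$. The \emph{descendants} of a tuple are its entries and their descendants. Level $h$ has total probability proportional to $B^{-h}$, spread uniformly over its types.

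For (iii), each type has its own item. A type in $\Theta_h$ values a bundle at $B^h$ if it contains his own item or the item of a descendant, and at $0$ otherwise. For (ii), we take $n=1$, so that each level has a single type. There is one item, worth $B^h$ at level $h$.

In both cases, each level contributes $W/H$ to the welfare. Moreover, a type values every bundle that one of his descendants values.

\medskip\noindent\textbf{Bounding the revenue of $k$ auctions.}
Fix a hedging-proof collection of $k$ auctions. For $\theta\in\Theta_h$, let $q^j(\theta)$ be the probability that a truthful $\theta$ receives a bundle he values in auction $j$. Let $U(\theta)\ge0$ be his worst-case truthful utility. His expected payment in auction $j$ is at most $B^hq^j(\theta)-U(\theta)$. Let $Q_{hj}$ be the average of $q^j$ over $\Theta_h$. Define $g_h$ as in Lemma~\ref{lem:matrix}, and set $g_0=0$.

For $1\le h<H$, let $\sigma$ attain $g_h$, and consider the following mixed report of a type $\theta\in\Theta_{h+1}$. He draws a level $\ell$ from $\sigma$, descends from $\theta$ to level $\ell$ through uniformly random entries, and reports the type $\theta'$ that he reaches. In auction $j$, this report gives him at least
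\[
(B^{h+1}-B^\ell)\,q^j(\theta')\ \ge\ B^{h+1}\bigl(q^j(\theta')-1/B\bigr).
\]
Let $Z_j(\theta)$ be the expectation of $q^j(\theta')$ over this descent. Hedging-proofness gives
\[
U(\theta)/B^{h+1}\ \ge\ \min_jZ_j(\theta)-1/B.
\]

Now let $\theta$ be uniform in $\Theta_{h+1}$. Its entries are independent and uniform in $\Theta_h$. So $Z_j(\theta)$ is an average of $m$ independent $[0,1]$-valued variables, each with mean $\sum_\ell\sigma_\ell Q_{\ell j}\ge g_h$. Its standard deviation is at most $1/(2\sqrt m)$, and it is $0$ if $n=1$. Summing the expected absolute deviations over $j$ gives $\E[\min_jZ_j]\ge g_h-\delta$, where $\delta=k/(2\sqrt m)$ in general and $\delta=0$ if $n=1$.

The revenue of auction $j$, divided by $W$, is therefore at most
\[
\frac1H\sum_{h=1}^H(Q_{hj}-g_{h-1})+\frac1B+\delta
\ \le\ \frac1H\sum_{h=1}^H(Q_{hj}-g_h)+\frac1H+\frac1B+\delta,
\]
where we used $\sum_h(g_h-g_{h-1})=g_H\le1$. By Lemma~\ref{lem:matrix} with uniform $s$, some auction has revenue at most $(\gamma_k+\frac1H+\frac1B+\delta)W$. Choosing $H$, $B$ and $m$ large proves (ii) and the first inequality in (iii).

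\medskip\noindent\textbf{Unrestricted ambiguity in (iii).}
For each type $\theta$, define an auction $M^\theta$. If the report is a descendant of $\theta$, it allocates nothing and charges nothing. Otherwise, it sells the reported type its own item at its full value.

Truthful reporting gives utility $0$ in all these auctions. In $M^\theta$, no report gives type $\theta$ positive utility: he receives nothing, or his own item at full value, or an item that he does not value. So the collection is hedging-proof.

Each level has at least $n$ types, of which at most $m^H$ are descendants of $\theta$. Hence $M^\theta$ has revenue at least $(1-m^H/n)W$, which is at least $(1-\varepsilon)W$ for large $n$. Finally, scale down the allocation probabilities and payments of each auction by a common factor until its revenue equals the smallest one. This preserves the incentives and makes the collection consistent.
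\end{proof}

\begin{remark}\label{rem:hiring}
The single-item instance can be read as a contracting problem with two actions. The type at level $h$ either does nothing, or produces a reward of $1$ at cost $1-B^{h-H}$. Let $q^j(\theta)$ be the probability that a truthful $\theta$ works, and let a deviating type copy the actions of the type he imitates. The proof then applies to arbitrary menus of randomized contracts. With $k=1$, it shows that classic menus can be limited to an arbitrarily small fraction of the first best. Corollary~\ref{cor:contracts} guarantees $1/6$ on the same instances.
\end{remark}

\end{document}
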